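\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=$(\roman*)$}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\omin}{\mathbin{\underline{\otimes}}}
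\newcommand{\omax}{\mathbin{\overline{\otimes}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\textsc{An Exact Extension Theorem\\ for General Conic Systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The extension theorem of De les Coves, van der Eyden and Netzer carries the theorems of Riesz and Arveson over to general conic systems. It assumes either surjectivity, or an interior point and a sharp target cone. We replace these hypotheses by necessary and sufficient conditions, valid for every stem. Our main result characterizes the subspaces of a finite-dimensional system from which every map, into any target, extends as soon as it passes the necessary duality test. The criterion asks for two linear maps on the ambient system, and these give a formula for the extension. We also find the exact substitute for sharpness, and determine the injective systems in arbitrary dimension. As applications we obtain necessary and sufficient forms of the vector-valued Riesz--Krein theorem, of its equivariant version, and of the invariant Arveson theorem, for arbitrary groups.
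\end{abstract}

\tableofcontents

\section{Introduction}

Extension theorems turn positivity on a subspace into a certificate on the whole space. Farkas' lemma does this for linear inequalities, Riesz' theorem for positive functionals, and Arveson's theorem \cite{Arv} for completely positive maps. De les Coves, van der Eyden and Netzer \cite{DEN} placed these results in one framework, where a \emph{stem} takes over the role of the matrix levels of an operator system and \emph{intrinsic systems} $\mc A_c$ take over the role of matrix algebras. Their extension theorem says that completely positive maps from a subspace $X$ of $\mc A_c$ to $\mc A_d$ extend, if $X$ is the whole space, or if $X$ contains an interior point and the base cone of $\mc A_d$ is sharp.

These hypotheses are not necessary. Farkas' lemma needs no interior point, and for stems built from group representations the intrinsic cones are usually not sharp. Yet neither hypothesis can simply be deleted (Examples~\ref{ex:regular} and~\ref{ex:sign}). This leads to the question:
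\begin{quote}
Exactly which subspaces, and exactly which targets, satisfy the extension theorem?
\end{quote}

We study it for arbitrary ambient systems and arbitrary targets. Duality provides a necessary condition for a map to extend, which we call \emph{admissibility}; for an intrinsic target it is just complete positivity. Our main result (Theorem~\ref{thm:main}) states that all admissible maps on $X$ extend, for all targets, if and only if there are linear maps $\pi,\kappa$ on the ambient space with $\pi|_X=\id$ and $\kappa|_X=0$, such that every positive element $a$, at every level, satisfies
\[
0\le \pi a-b\le\kappa a\qquad\text{for some $b$ in the face generated by $X$.}
\]
We call such subspaces \emph{regular}. There is no assumption on the stem or on any of the cones. The harder direction is necessity. We build a single test target by a diagonal argument, and then show that one step of facial reduction can be iterated into all further steps, uniformly over the levels.

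On the side of the targets, we determine exactly when an interior point suffices: the target must be trivially ordered along the lineality space of its base cone, in the sense that all its cones there are subspaces (Theorem~\ref{thm:sharp}). We then allow arbitrary dimension, and identify the injective systems as retracts of faces of products (Theorem~\ref{thm:inj}). This includes the full theorem of Arveson.

For the stems of cones, of group actions on cones and of unitary representations, regularity is already forced by the intrinsic targets. So for these stems we find precisely the subspaces for which the conclusion of the theorem in \cite{DEN} holds for all $d$. In particular, Theorem~\ref{thm:opgroup} is an invariant Arveson theorem with a necessary and sufficient hypothesis. It also corrects \cite[Corollary 4.10]{DEN}. For a general stem the intrinsic targets do not force regularity (Example~\ref{ex:free}), so the main result has to involve further targets.

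The closest work outside \cite{DEN} concerns either functionals or operator systems. For one fixed target, our problem is whether a linear image of a closed cone is closed. Pataki \cite{Pat07} characterized this for nice cones, and Liu and Pataki \cite{LP} for all cones, using the facial reduction of Borwein and Wolkowicz \cite{BW}, which we use as well. Those criteria treat one cone of maps at a time, while regularity decides all targets at once. For subspaces of matrices, approximate extension is due to Heinosaari, Jivulescu, Reeb and Wolf \cite{HJRW}, and exact extension from positively generated subspaces is proven in \cite{Jen,HJRW}. See \cite{CKKP} for infinite-dimensional and norm-preserving versions. Fritz and Netzer \cite{FN} recently proved an extension theorem for products of corepresentable modules over enriched categories, which, as they point out, does not yet specialize to Arveson's theorem.

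The paper is organized in four further sections. Section~\ref{sec:prelim} recalls cones and conic systems and collects some standard tools. Section~\ref{sec:theory} contains the general results. Section~\ref{sec:app} works them out for particular stems, and Section~\ref{sec:outlook} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

We review cones (Section~\ref{ssec:cones}), general conic systems (Section~\ref{ssec:systems}) and three classical lemmas (Section~\ref{ssec:tools}). Unless stated otherwise, vector spaces are real and finite-dimensional, and carry a fixed Euclidean norm. All cones are convex.

\subsection{Cones and faces}\label{ssec:cones}

A cone $C\subseteq V$ defines a preorder, where $a\le b$ means $b-a\in C$. Its \emph{lineality space} is $\lin C=C\cap-C$, and $C$ is \emph{sharp} if $\lin C=\{0\}$. A closed, sharp and spanning cone is \emph{proper}. A \emph{face} is a subcone $F$ such that $0\le a\le b\in F$ implies $a\in F$. Every face satisfies $F=C\cap\spn F$ and contains $\lin C$.

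We write $C^\vee\subseteq V'$ for the dual cone. If $C$ is closed and $U\subseteq V$ is a subspace, biduality gives
\begin{equation}\label{eq:bidual}
C^\vee-C^\vee=(\lin C)^\perp\qquad\text{and}\qquad (C\cap U)^\vee=\overline{C^\vee|_U}\ \text{ in }U'.
\end{equation}
The cone $C\omin D$ is generated by all $c\otimes d$ with $c\in C$, $d\in D$, and $C\omax D=(C^\vee\omin D^\vee)^\vee$.

\subsection{General conic systems}\label{ssec:systems}

Everything in this subsection is from \cite{DEN}. A \emph{stem} is a star autonomous functor $\mc S$ from a star autonomous category $({\tt C},\otimes,\one,{}^*)$ to finite-dimensional real vector spaces. In particular, we may identify $\mc S(\one)=\R$, $\mc S(c\otimes d)=\mc S(c)\otimes\mc S(d)$ and $\mc S(c^*)=\mc S(c)'$. Objects of ${\tt C}$ are called \emph{levels}. Each $\mc S(c)$ contains the cones
\begin{align*}
A(c)&=\{v\mid \mc S(\varphi)(v)\ge0\text{ for all }\varphi\in{\tt C}(c,\one^*)\},\\
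B(c)&=\overline{\rm cone}\{\mc S(\varphi)(1)\mid\varphi\in{\tt C}(\one,c)\}.
\end{align*}
A \emph{system} $\mc E$ on $Y$ is a family of closed cones $\mc E(e)\subseteq Y\otimes\mc S(e)$, $e\in{\tt C}$, which is preserved by all maps $\id_Y\otimes\mc S(\varphi)$. The \emph{intrinsic system} on $\mc S(d)$ is $\mc A_d(e)=A(d\otimes e)$.

For a linear map $\Phi$ on $Y$ and $a\in Y\otimes\mc S(e)$ we abbreviate $(\Phi\otimes\id)(a)$ to $\Phi a$. If $\mc T$ is a system on $Z$, then $\Phi\colon Y\to Z$ is \emph{completely positive} (cp) if $\Phi\mc E(e)\subseteq\mc T(e)$ for all $e$. These maps form a closed cone $\CP(\mc E,\mc T)$. For a subspace $X\subseteq Y$ we put
\[
X_e=X\otimes\mc S(e),\qquad \mc E|_X(e)=\mc E(e)\cap X_e.
\]
We need the following facts \cite[Lemmas 3.5 and 3.8, Proposition 3.15, Theorem 3.21]{DEN}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $A(c)^\vee=B(c^*)$ and $\mc E(\one)\omin B(c)\subseteq\mc E(c)$. The evaluation functional is nonnegative on $A(c^*\otimes c)$.
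\item\label{F2} Under $\Lin(Y,\mc S(d))=(Y\otimes\mc S(d^*))'$ we have $\CP(\mc E,\mc A_d)=\mc E(d^*)^\vee$.
\item\label{F3} $\CP(\mc A_c,\mc A_d)=\overline{\rm cone}\ \mc S({\tt C}(c,d))$.
\end{enumerate}

Three stems serve as running examples. For the \emph{vector stem} all cones of a system are subspaces. For the \emph{simplex stem} a system is a single closed cone $C$, its levels are the powers $C^k$, and cp maps are positive maps. For the \emph{operator stem} the levels are the Hermitian matrix spaces ${\rm Her}_s$, and cp has its usual meaning. In the last two cases $A(e)=B(e)$ is proper and
\begin{equation}\label{eq:minmax}
\mc E(\one)\omin A(e)\subseteq\mc E(e)\subseteq\mc E(\one)\omax A(e).
\end{equation}

\begin{theorem}[{Extension \cite[Theorem 3.25]{DEN}}]\label{thm:old}
Let $X\subseteq\mc S(c)$ be a subspace. Suppose that $X=\mc S(c)$, or that $X$ meets the interior of $A(c)$ and $A(d)$ is sharp. Then every map in $\CP(\mc A_c|_X,\mc A_d)$ extends to a map in $\CP(\mc A_c,\mc A_d)$.
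\end{theorem}

In \cite{DEN} this is stated for the inverse image of $\mc A_c$ under a linear map $\Theta$ into $\mc S(c)$. By \ref{F2}, cp maps from this inverse image to $\mc A_d$ vanish on $\ker\Theta$. So nothing is lost by passing to the image $X$ of $\Theta$.

\subsection{Useful tools}\label{ssec:tools}

The first lemma is a quantitative form of \cite[Theorem 9.1]{Roc} for cones.

\begin{lemma}[Closed images]\label{lem:closed}
Let $K$ be a closed cone and $r$ a linear map such that $K\cap\ker r$ is a subspace. Then there is $\gamma>0$ such that every $w\in r(K)$ has a preimage in $K$ of norm at most $\gamma\|w\|$. In particular, $r(K)$ is closed.
\end{lemma}
\begin{proof}
Put $M=K\cap\ker r$ and $K_0=K\cap M^\perp$. Then $K=K_0+M$, and $r$ has no zero on the compact set of unit vectors in $K_0$.
\end{proof}

\begin{lemma}[Order intervals]\label{lem:interval}
Let $C$ be a closed cone, and let $0\le b_k\le y_k$ with $(y_k)$ bounded. After adding suitable elements of $\lin C$, the sequence $(b_k)$ is bounded.
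\end{lemma}
\begin{proof}
We may assume that all $b_k$ are orthogonal to $\lin C$. If they were unbounded, a subsequence of $b_k/\|b_k\|$ would converge to a unit vector $b$ orthogonal to $\lin C$ with $0\le b\le0$, which is absurd.
\end{proof}

A subspace $U$ is \emph{cofinal} for a cone $C$ if $C\subseteq U-C$. Equivalently, $U+C$ is a subspace.

\begin{lemma}[Cofinal subspaces]\label{lem:cofinal}\quad
\begin{enumerate}
\item\label{cof1} If $U$ is cofinal for $C$, then every functional on $U$ that is nonnegative on $U\cap C$ extends to an element of $C^\vee$. This holds in any dimension.
\item\label{cof2} If every $g\in C^\vee\cap U^\perp$ vanishes on $C$, then $U$ is cofinal for $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
For \ref{cof1}, apply the extension theorem of M.~Riesz in the vector space $U+C$, and then extend linearly. In \ref{cof2}, the dual of $U+C$ is a subspace, hence so is the closure of $U+C$. A convex set has the same relative interior as its closure, so $U+C$ is a subspace.
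\end{proof}

\section{Theory of extensions}\label{sec:theory}

Throughout this section $\mc S$ is an arbitrary stem, $\mc E$ is a system on $Y$, and $X\subseteq Y$ is a subspace. We formulate the extension problem for arbitrary targets in Section~\ref{ssec:adm}, define regular subspaces in Section~\ref{ssec:reg}, and prove the main result in Section~\ref{ssec:main}. Sections~\ref{ssec:sharp} and~\ref{ssec:inf} are about the targets.

\subsection{Admissible maps}\label{ssec:adm}

Let $\mc T$ be a system on $Z$. We view $\CP(\mc E,\mc T)^\vee$ as a cone in $Y\otimes Z'$. By biduality it is the closed cone generated by the tensors obtained from $a\in\mc E(e)$ and $t\in\mc T(e)^\vee$ by contracting over $\mc S(e)$.

\begin{definition}[Admissible maps]
A linear map $\Psi\colon X\to Z$ is \emph{admissible} if, as a functional on $X\otimes Z'$, it is nonnegative on $\CP(\mc E,\mc T)^\vee\cap(X\otimes Z')$. It \emph{extends} if it belongs to $\CP(\mc E,\mc T)|_X$.
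\end{definition}

\begin{proposition}[Admissibility and closedness]\label{prop:adm}
The admissible maps form the closure of $\CP(\mc E,\mc T)|_X$. So they all extend if and only if this cone is closed. For $\mc T=\mc A_d$, the admissible maps are exactly the maps in $\CP(\mc E|_X,\mc A_d)$.
\end{proposition}
\begin{proof}
The first claim is \eqref{eq:bidual}. For the last one, apply \ref{F2} to $\mc E$ and to $\mc E|_X$.
\end{proof}

For the simplex stem and cones $C\subseteq Y$, $D\subseteq Z$, admissibility means nonnegativity on $(C\omin D^\vee)\cap(X\otimes Z')$. This is equivalent to the tensor condition in \cite[Corollary 4.2]{DEN}.

\subsection{Regular subspaces}\label{ssec:reg}

Inequalities in $Y\otimes\mc S(e)$ always refer to the cone $\mc E(e)$. The \emph{face generated by $X$} is
\[
\mc F_X(e)=\{a\in Y\otimes\mc S(e)\mid 0\le a\le x\text{ for some }x\in X_e\}.
\]
This is the smallest face of $\mc E(e)$ containing $\mc E|_X(e)$, and $\mc F_X$ is a system on $Y$. If $0\le a\le x$, then also $0\le x-a\le x$. Hence
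\begin{equation}\label{eq:complement}
\text{for every $a\in\mc F_X(e)$ there is $a'\in\mc F_X(e)$ with $a+a'\in X_e$.}
\end{equation}

\begin{definition}[Regular subspace]\label{def:regular}
The subspace $X$ is \emph{regular} in $\mc E$ if there are linear maps $\pi,\kappa\colon Y\to Y$ with $\pi|_X=\id_X$ and $\kappa|_X=0$, such that for every level $e$ and every $a\in\mc E(e)$ there is $b\in\mc F_X(e)$ with
\begin{equation}\label{eq:regular}
0\le\pi a-b\le\kappa a.
\end{equation}
\end{definition}

Such maps $\pi$ and $\kappa$ are automatically cp. In words, $\pi$ fixes $X$ and moves positive elements into the face generated by $X$, up to an error that is controlled by a cp map vanishing on $X$.

\begin{example}[Regular and nonregular subspaces]\label{ex:regular}
If $\mc F_X=\mc E$, then $X$ is regular, with $\pi=\id$ and $\kappa=0$. This covers $X=Y$. For the running examples we find the following.
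\begin{enumerate}
\item \textbf{(Vector systems)} Every subspace is regular, since $\mc F_X=\mc E$.
\item \textbf{(Simplex systems)} It suffices to check \eqref{eq:regular} at the base level. For the orthant in $\R^n$, every subspace is regular. Indeed, $\mc F_X(\one)$ consists of the nonnegative vectors supported on some set $I$. Strict complementarity in linear programming gives a nonnegative functional $f$ that vanishes on $X$ and has coefficients at least $1$ outside $I$. Take $\pi=\id$ and $\kappa a=f(a)(1,\dots,1)$, and let $b$ be the part of $a$ supported on $I$.
\item \textbf{(Operator systems)} In ${\rm Her}_s$, a corner $p\,{\rm Her}_s\,p$ is regular, with $\pi a=pap$ and $\kappa=0$. In ${\rm Her}_2$, the line through ${\rm diag}(1,-1)$ is regular, with $\pi=\id$, $\kappa a=2\tr(a)1$ and $b=0$. On the other hand, consider the classical example
\begin{equation}\label{eq:tangent}
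X=\left\{\begin{pmatrix}\alpha&\beta\\ \beta&0\end{pmatrix}\ \middle|\ \alpha,\beta\in\R\right\},\qquad \Psi\begin{pmatrix}\alpha&\beta\\ \beta&0\end{pmatrix}=\beta .
\end{equation}
The functional $\Psi$ vanishes on the positive semidefinite (psd) matrices in $X$. It is not of the form $\tr(Q\,\cdot)$ with $Q$ psd, because $Q_{11}=0$ forces $Q_{12}=0$. So by Theorem~\ref{thm:main} below, $X$ is not regular.
\end{enumerate}
\end{example}

\subsection{The exact extension theorem}\label{ssec:main}

We begin with the formula that produces extensions.

\begin{lemma}[Extension formula]\label{lem:formula}
Let $\pi,\kappa$ be as in Definition~\ref{def:regular}. Let $\Gamma=\Gamma_+-\Gamma_-$ with $\Gamma_\pm\in\CP(\mc E,\mc T)$, and assume $\Gamma\in\CP(\mc F_X,\mc T)$. Then
\[
\Phi=\Gamma\pi+\Gamma_-\kappa
\]
belongs to $\CP(\mc E,\mc T)$ and agrees with $\Gamma$ on $X$.
\end{lemma}
\begin{proof}
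Clearly $\Phi|_X=\Gamma|_X$. For $a\in\mc E(e)$ choose $b$ as in \eqref{eq:regular} and put $r=\pi a-b$. Then
\[
\Phi a=\Gamma b+\Gamma_+r+\Gamma_-(\kappa a-r)\in\mc T(e).\qedhere
\]
\end{proof}

For the converse we use facial reduction \cite{BW}. At each level $e$ define
\[
F_0(e)=\mc E(e),\qquad F_{i+1}(e)=\{a\in F_i(e)\mid g(a)=0\text{ for all }g\in F_i(e)^\vee\cap X_e^\perp\}.
\]
This is a decreasing sequence of faces of $\mc E(e)$, so it becomes constant. By \eqref{eq:complement} and induction, all its members contain $\mc F_X(e)$. If $F_{i+1}(e)=F_i(e)$, then $X_e$ is cofinal for $F_i(e)$ by Lemma~\ref{lem:cofinal}\ref{cof2}, and so $F_i(e)\subseteq\mc F_X(e)$. Thus
\begin{equation}\label{eq:stabilize}
F_i(e)=\mc F_X(e)\quad\text{for all large $i$.}
\end{equation}
The number of steps may a priori depend on $e$. The next lemma produces \eqref{eq:regular} with $F_1(e)$ in place of $\mc F_X(e)$.

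\begin{lemma}[A test target]\label{lem:test}
Assume that $\CP(\mc E,\mc T)|_X$ is closed for every system $\mc T$ on $Z=Y\oplus Y\oplus Y/X$. Then there are linear maps $\pi,\kappa\colon Y\to Y$ with $\pi|_X=\id_X$ and $\kappa|_X=0$, such that for all $e$ and all $a\in\mc E(e)$, \eqref{eq:regular} holds for some $b\in F_1(e)$.
\end{lemma}
\begin{proof}
Let $q\colon Y\to Y/X$ be the quotient map, and let $\mc Q$ be the system $\mc Q(e)=\overline{q\mc E(e)}$. For integers $m,N\ge1$, let $\mc T_{m,N}(e)$ consist of all $(y,y',z)\in Z\otimes\mc S(e)$ for which there is a \emph{witness} $b\in Y\otimes\mc S(e)$ with
\begin{equation}\label{eq:witness}
0\le b\le y,\qquad y-b\le my',\qquad z-Nqb\in\mc Q(e).
\end{equation}
These sets are cones, and they are preserved by the morphisms of the stem. Adding an element of $\lin\mc E(e)$ to a witness gives another witness, so Lemma~\ref{lem:interval} shows that the cones are closed. Hence $\mc T_{m,N}$ is a system. It decreases as $N$ grows, because $qb\in\mc Q(e)$.

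Define $\Psi\colon X\to Z$ by $\Psi(x)=(x,0,0)$, and consider the compact sets
\[
K_{m,N}=\{\Phi\in\CP(\mc E,\mc T_{m,N})\mid \Phi|_X=\Psi,\ \|\Phi\|\le m\}.
\]
We claim that for some $m$, the set $K_{m,N}$ is nonempty for all $N$. Otherwise there are $N_1\le N_2\le\cdots$ with $K_{m,N_m}=\emptyset$ for all $m$. Put
\[
\mc T=\bigcap_{m\ge1}\mc T_{m,N_m},\qquad \Phi_k=\left(\id_Y,\ \tfrac1k\id_Y,\ N_kq\right)\colon Y\to Z .
\]
For $a\in\mc E(e)$ we have $\Phi_ka\in\mc T_{m,N_m}(e)$, with witness $b=0$ if $m\ge k$ and witness $b=a$ if $m<k$. So $\Phi_k\in\CP(\mc E,\mc T)$. Since $\Phi_k|_X\to\Psi$, the assumption gives $\Phi\in\CP(\mc E,\mc T)$ with $\Phi|_X=\Psi$. But then $\Phi\in K_{m,N_m}$ for $m\ge\|\Phi\|$, a contradiction.

Fix $m$ as in the claim. By compactness there is a map $(\pi,\kappa_0,\lambda)\in\bigcap_NK_{m,N}$, and we put $\kappa=m\kappa_0$. Then $\pi|_X=\id_X$ and $\kappa|_X=0$. Given $a\in\mc E(e)$, choose for each $N$ a witness $b_N$ for $(\pi a,\kappa_0a,\lambda a)\in\mc T_{m,N}(e)$. By Lemma~\ref{lem:interval} we may assume that a subsequence converges to some $b$. Dividing the last condition of \eqref{eq:witness} by $N$ and passing to the limit, we get
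\[
b\ge0,\qquad 0\le\pi a-b\le\kappa a,\qquad -qb\in\mc Q(e).
\]
Every $g\in\mc E(e)^\vee\cap X_e^\perp$ factors through $q$, by a functional that is nonnegative on $\mc Q(e)$. Hence $g(b)=0$, which means that $b\in F_1(e)$.
\end{proof}

Linearity of $\pi$ and $\kappa$ now takes care of all the remaining reduction steps.

\begin{lemma}[One step suffices]\label{lem:iterate}
Let $\pi,\kappa$ be as in the conclusion of Lemma~\ref{lem:test}, and let $n=\dim Y$. Then $X$ is regular, with the maps $\pi^{n+1}$ and $\pi^n\kappa$.
\end{lemma}
\begin{proof}
Both $\pi$ and $\kappa$ are cp. Fix a level $e$ and write $F_i=F_i(e)$. We first show that
\begin{equation}\label{eq:shift}
\pi F_i\subseteq F_{i+1}\qquad\text{for all }i\ge1.
\end{equation}
Let $g\in F_1^\vee\cap X_e^\perp$. Since $F_1$ contains $\lin\mc E(e)$, we can use \eqref{eq:bidual} to write $g=g_+-g_-$ with $g_\pm\in\mc E(e)^\vee$. For $a\in\mc E(e)$, choose $b\in F_1$ with \eqref{eq:regular} and put $r=\pi a-b$. Then
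\[
g(\pi a)+g_-(\kappa a)=g(b)+g_+(r)+g_-(\kappa a-r)\ge0 .
\]
So both $g\circ\pi+g_-\circ\kappa$ and $g_-\circ\kappa$ belong to $\mc E(e)^\vee\cap X_e^\perp$, and therefore vanish on $F_1$. It follows that $g$ vanishes on $\pi F_1$. Using this for $g\in\mc E(e)^\vee\cap X_e^\perp$ gives $\pi F_1\subseteq F_1$, and using it for all $g$ gives $\pi F_1\subseteq F_2$.

Now assume \eqref{eq:shift} for some $i$. Then $\pi F_{i+1}\subseteq F_{i+1}$. For $g\in F_{i+1}^\vee\cap X_e^\perp$, the functional $g\circ\pi$ lies in $F_i^\vee\cap X_e^\perp$, so it vanishes on $F_{i+1}$. Hence $\pi F_{i+1}\subseteq F_{i+2}$, and \eqref{eq:shift} follows by induction.

By \eqref{eq:stabilize} we obtain $\pi^jF_1\subseteq\mc F_X(e)$ for some $j$, which may depend on $e$. To remove this dependence, let $W=\spn\mc F_X(e)$. Since $\pi$ is cp and fixes $X$, it preserves $W$, and induces an operator $\bar\pi$ on $(Y\otimes\mc S(e))/W$. This operator is annihilated by the characteristic polynomial $\chi$ of $\pi\colon Y\to Y$, which has degree $n$. The greatest common divisor of $\chi(t)$ and $t^j$ divides $t^n$, so $\ker\bar\pi^j\subseteq\ker\bar\pi^n$. Therefore
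\[
\pi^nF_1\subseteq W\cap\mc E(e)=\mc F_X(e).
\]
Applying $\pi^n$ to \eqref{eq:regular} gives $0\le\pi^{n+1}a-\pi^nb\le\pi^n\kappa a$ with $\pi^nb\in\mc F_X(e)$.
\end{proof}

We can now prove our main result.

\begin{theorem}[Exact extension theorem]\label{thm:main}
Let $\mc S$ be any stem, $\mc E$ a system on $Y$, and $X\subseteq Y$ a subspace. The following are equivalent:
\begin{enumerate}
\item\label{m1} $X$ is regular in $\mc E$.
\item\label{m2} For every system $\mc T$ there is $\gamma>0$ such that every admissible map $\Psi$ has an extension $\Phi\in\CP(\mc E,\mc T)$ with $\|\Phi\|\le\gamma\|\Psi\|$.
\item\label{m3} For every system $\mc T$, every admissible map extends.
\item\label{m4} For every system $\mc T$ on $Y\oplus Y\oplus Y/X$, every admissible map extends.
\end{enumerate}
In this case, for every $d\in{\tt C}$, every map in $\CP(\mc E|_X,\mc A_d)$ extends to a map in $\CP(\mc E,\mc A_d)$.
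\end{theorem}
\begin{proof}
Assume \ref{m1}, and consider the closed cone
\[
K=\CP(\mc F_X,\mc T)\cap\spn\CP(\mc E,\mc T),
\]
which contains $\CP(\mc E,\mc T)$. Suppose that $\Gamma\in K$ vanishes on $X$. For $a,a'$ as in \eqref{eq:complement} we have $-\Gamma a=\Gamma a'\in\mc T(e)$, so $-\Gamma\in K$. Hence Lemma~\ref{lem:closed} applies to $K$ and the restriction to $X$. Together with Proposition~\ref{prop:adm}, it shows that every admissible $\Psi$ equals $\Gamma|_X$ for some $\Gamma\in K$ with $\|\Gamma\|\le\gamma_1\|\Psi\|$.

Fix a basis of $\spn\CP(\mc E,\mc T)$ consisting of cp maps. Sorting the coefficients of $\Gamma$ by sign gives $\Gamma=\Gamma_+-\Gamma_-$ with $\Gamma_\pm\in\CP(\mc E,\mc T)$ and $\|\Gamma_-\|\le\gamma_2\|\Gamma\|$. The constants $\gamma_1,\gamma_2$ do not depend on $\Psi$, so Lemma~\ref{lem:formula} proves \ref{m2}.

The implications \ref{m2}$\Rightarrow$\ref{m3}$\Rightarrow$\ref{m4} are trivial, and \ref{m4}$\Rightarrow$\ref{m1} follows from Proposition~\ref{prop:adm} and Lemmas~\ref{lem:test} and~\ref{lem:iterate}. The last statement is \ref{m3} combined with Proposition~\ref{prop:adm}.
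\end{proof}

The proof is compatible with symmetries. For a group $G$, an \emph{action} on a system is a linear action of $G$ on the underlying space by cp maps. We write $\CP_G$ for the cone of equivariant cp maps.

\begin{corollary}[Equivariant version]\label{cor:equiv}
Let an arbitrary group $G$ act on $\mc E$, and let $X$ be invariant. Then $\CP_G(\mc E,\mc T)|_X$ is closed for all systems $\mc T$ with an action of $G$ if and only if $X$ is regular with equivariant maps $\pi$ and $\kappa$.
\end{corollary}
\begin{proof}
For sufficiency, use the cone $\CP(\mc F_X,\mc T)\cap\spn\CP_G(\mc E,\mc T)$ in the last proof. Then $\Gamma_\pm$, and hence $\Phi$, can be taken equivariant. For necessity, $G$ acts diagonally on each system $\mc T_{m,N}$ of Lemma~\ref{lem:test}, and the maps $\Phi_k$ are equivariant. So that proof applies with $\CP_G$ in the definition of $K_{m,N}$, and gives equivariant $\pi$ and $\kappa$. Lemma~\ref{lem:iterate} only composes these maps.
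\end{proof}

\subsection{The exact substitute for sharpness}\label{ssec:sharp}

We now fix the target and let the subspace and the ambient system vary.

\begin{theorem}[Targets for which an interior point suffices]\label{thm:sharp}
Let $\mc T$ be a system and $L=\lin\mc T(\one)$. The following are equivalent:
\begin{enumerate}
\item\label{s1} For every system $\mc E$ and every subspace $X$ meeting the interior of $\mc E(\one)$, all admissible maps into $\mc T$ extend.
\item\label{s2} The cone $\mc T|_L(e)$ is a subspace for every level $e$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume \ref{s2}. Let $u\in X$ be an interior point of $\mc E(\one)$, and let $\Phi\in\CP(\mc E,\mc T)$ vanish on $X$. For $y\in Y$ and large $t$ we have $tu\pm y\in\mc E(\one)$, so $\Phi(y)\in L$. Thus $\Phi\mc E(e)\subseteq\mc T|_L(e)$, and $-\Phi$ is cp. Now \ref{s1} follows from Lemma~\ref{lem:closed} and Proposition~\ref{prop:adm}.

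Assume \ref{s1}. On $Y=L\oplus L\oplus L$ define the system
\[
\mc E(e)=\overline{\rm cone}\{(a,ta,t^2a)\mid t\in\R,\ a\in\mc T|_L(e)\}.
\]
Since $\mc T|_L(\one)=L$, we have $\mc E(\one)=Y$, so $X=L\oplus L\oplus0$ meets its interior. For $\varepsilon>0$ the map $(y_0,y_1,y_2)\mapsto\varepsilon y_0+2y_1+y_2/\varepsilon$ is cp into $\mc T$, because $\varepsilon+2t+t^2/\varepsilon\ge0$. Letting $\varepsilon\to0$ shows that $(y_0,y_1,0)\mapsto2y_1$ is admissible. So it has a cp extension $(y_0,y_1,y_2)\mapsto2y_1+\Lambda y_2$. For $a\in\mc T|_L(e)$ and $t<0$ this gives $2ta+t^2\Lambda a\in\mc T(e)$. Dividing by $2|t|$ and letting $t\to0$, we obtain $-a\in\mc T(e)$.
\end{proof}

The first case of Theorem~\ref{thm:old} is the case $X=Y$ of Theorem~\ref{thm:main}. The second is the case $\mc E=\mc A_c$, $\mc T=\mc A_d$ and $L=\{0\}$ of Theorem~\ref{thm:sharp}.

\subsection{Arbitrary dimension and injective systems}\label{ssec:inf}

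It remains to find the targets for which complete positivity alone guarantees an extension. In this subsection systems may live on real vector spaces of any dimension, and a cone counts as closed if it is an intersection of linear half-spaces. Facts \ref{F1} and \ref{F2} remain valid, since they can be checked on finite-dimensional subspaces. We assume that ${\tt C}$ is small, as all our examples are up to equivalence.

\begin{proposition}[Extension from cofinal subspaces]\label{prop:inf}
If $X_{d^*}$ is cofinal for $\mc E(d^*)$, then every map in $\CP(\mc E|_X,\mc A_d)$ extends to a map in $\CP(\mc E,\mc A_d)$. The hypothesis holds if $X+\mc E(\one)=Y$ and $A(d)$ is sharp.
\end{proposition}
\begin{proof}
The first claim is \ref{F2} and Lemma~\ref{lem:cofinal}\ref{cof1}. If $A(d)$ is sharp, then $B(d^*)$ spans $\mc S(d^*)$. So if $X+\mc E(\one)=Y$, every element of $Y\otimes\mc S(d^*)$ can be written as $\sum_i(x_i-y_i)\otimes b_i$ with $x_i\in X$, $y_i\in\mc E(\one)$ and $b_i\in B(d^*)$. By \ref{F1} it lies in $X_{d^*}-\mc E(d^*)$.
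\end{proof}

Call $\mc T$ \emph{injective} if all cp maps $\mc E|_X\to\mc T$ extend to $\mc E$, whenever $X_e$ is cofinal for $\mc E(e)$ at every level. A \emph{face} of a system is a system on the same space which is a face at every level. Products are formed level-wise, and the \emph{full} system on $Z$ has the cones $Z\otimes\mc S(e)$. We call $\mc T$ a \emph{retract} of $\mc F$ if the identity of $\mc T$ factors through $\mc F$ by cp maps. The following proof adapts the usual retraction argument for injective operator systems.

\begin{theorem}[Injective systems]\label{thm:inj}
A system is injective if and only if it is a retract of a face of a product of intrinsic systems and a full system.
\end{theorem}
\begin{proof}
Intrinsic systems are injective by Proposition~\ref{prop:inf}, and full systems are injective by linear algebra. Injectivity clearly passes to products and retracts. It also passes to a face $\mc F$ of an injective system $\mc T$. Indeed, extend $\Psi\in\CP(\mc E|_X,\mc F)$ to $\Phi\in\CP(\mc E,\mc T)$. For $a\in\mc E(e)$ choose $x\in X_e$ with $a\le x$. Then $\Phi a+\Phi(x-a)=\Psi x\in\mc F(e)$, and so $\Phi a\in\mc F(e)$.

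Conversely, let $\mc T$ be an injective system on $Z$. Let $\mc P$ be the product of the full system on $Z$ and one copy of $\mc A_d$ for each pair $(d,\alpha)$ with $\alpha\in\CP(\mc T,\mc A_d)$. The map $\Theta=(\id_Z,(\alpha)_{d,\alpha})$ is one-to-one and cp into $\mc P$. If $\Theta a\in\mc P(e)$, then $\alpha a\in A(e^*\otimes e)$ for all $\alpha\in\CP(\mc T,\mc A_{e^*})=\mc T(e)^\vee$. Applying the evaluation functional shows that all these functionals are nonnegative on $a$, so $a\in\mc T(e)$. Thus $\Theta$ identifies $\mc T$ with $\mc P|_X$, where $X=\Theta(Z)$.

Let $\mc F_X$ be the face of $\mc P$ generated by $X$. It has the same restriction to $X$ as $\mc P$, and $X$ is cofinal for it at every level by \eqref{eq:complement}. So $\Theta^{-1}$ extends to a cp map $\mc F_X\to\mc T$.
\end{proof}

\begin{remark}
For the operator stem and any Hilbert space $H$, the system $\mathsf B(H)_{\rm her}$ is a retract of the face of bounded families in $\prod_K\mathsf B(K)_{\rm her}$, where $K$ runs through the finite-dimensional subspaces of $H$. The embedding is given by compression. The retraction is the weak operator limit along an ultrafilter refining the order filter, extended linearly to unbounded families. Since unital subspaces of operator systems are cofinal at every level, Theorem~\ref{thm:inj} contains Arveson's theorem \cite{Arv} without any restriction on dimensions.
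\end{remark}

\section{More stems and applications}\label{sec:app}

We return to finite dimensions and to the setting of Theorem~\ref{thm:old}. We say that $X\subseteq\mc S(c)$ has the \emph{extension property at $d$} if every map in $\CP(\mc A_c|_X,\mc A_d)$ extends to $\mc A_c$, and the \emph{extension property} if this holds for all $d$. By Proposition~\ref{prop:adm}, the extension property at $d$ means that $\CP(\mc A_c,\mc A_d)|_X$ is closed. We examine it for cone systems, the two kinds of group systems, two-sided systems and polyhedral stems.

\subsection{Cone systems and the tree of stems}

If $A(c)\omin A(d)\subseteq A(c\otimes d)$ for all $c,d$, then the systems over $\mc S$ and their cp maps define a new stem ${\tt Sys}(\mc S)$ \cite[Theorem 3.36]{DEN}. The simplex stem leads in this way to the stem of all closed cones.

\begin{corollary}[Extension in the tree of stems]\label{cor:tree}
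Over the stem ${\tt Sys}(\mc S)$, a subspace $X$ of the intrinsic system $\mc A_{\mc E}$ has the extension property if and only if $X$ is regular in $\mc E$.
\end{corollary}
\begin{proof}
By \ref{F3} we have $\CP(\mc A_{\mc E},\mc A_{\mc T})=\CP(\mc E,\mc T)$. Now apply Theorem~\ref{thm:main}.
\end{proof}

For cones and for operator systems, regularity splits into two familiar conditions.

\begin{theorem}[Regularity for cones and operator systems]\label{thm:split}
Let $\mc S$ be the simplex stem or the operator stem. Let $C=\mc E(\one)$, and let $C_0$ be the smallest face of $C$ containing $X\cap C$. Then $X$ is regular in $\mc E$ if and only if both of the following hold:
\begin{enumerate}[label=$(\alph*)$]
\item\label{a} Every functional on $X$ that is nonnegative on $X\cap C$ extends to an element of $C^\vee$.
\item\label{b} There is $P\in\CP(\mc E,\mc E)$ with $P(C)\subseteq C_0$ that fixes $X\cap C$ pointwise.
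\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{eq:minmax}, every system $\mc T$ satisfies $\spn\mc T(e)=\spn\mc T(\one)\otimes\mc S(e)$. With $W=\spn C_0$, this gives $\mc F_X=\mc E|_W$. Also by \eqref{eq:minmax}, the map $g\otimes z\colon y\mapsto g(y)z$ belongs to $\CP(\mc E,\mc T)$ if $g\in C^\vee$ and $z\in\mc T(\one)$, or if $z\in\lin\mc T(\one)$. If $g$ vanishes on $C$, then $g\otimes z$ annihilates every $\mc E(e)$.

Let $X$ be regular. Then \ref{a} follows from Theorem~\ref{thm:main} with $d=\one^*$ and \ref{F2}. Extend a basis of $\lin C$ to a basis $(w_i)$ of $W$ by elements of $C_0$, and let $\Gamma=\sum_ig_i\otimes w_i$ be a linear projection of $Y$ onto $W$. If $w_i\notin\lin C$, then $g_i$ vanishes on $\lin C$, so $g_i\in C^\vee-C^\vee$. Hence $\Gamma$ is a difference of two maps in $\CP(\mc E,\mc F_X)$, and it acts as the identity on $\mc F_X$. Lemma~\ref{lem:formula} gives $P\in\CP(\mc E,\mc F_X)$ with $P|_X=\Gamma|_X$. This proves \ref{b}.

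Now assume \ref{a} and \ref{b}. Choose a basis $(y_i)$ of $Y$ whose first $k$ elements lie in $C$ and span $\spn C$. Write $\id-P=\sum_ig_i\otimes y_i$. All $g_i$ vanish on $X\cap C$, and for $i>k$ they vanish on $C$. By \ref{a} there are $f_i^\pm\in C^\vee$ that agree with $\pm g_i$ on $X$. Put
\[
\pi=P+\sum_{i\le k}f_i^+\otimes y_i+\sum_{i>k}g_i\otimes y_i,\qquad \kappa=\sum_{i\le k}(f_i^++f_i^-)\otimes y_i .
\]
Then $\pi|_X=\id_X$ and $\kappa|_X=0$. For $a\in\mc E(e)$, the element $b=Pa$ lies in $\mc E|_W(e)=\mc F_X(e)$ and satisfies \eqref{eq:regular}.
\end{proof}

\begin{corollary}[Exact vector-valued Riesz--Krein theorem]
Let $C\subseteq Y$ be a closed cone and $X\subseteq Y$ a subspace. The following are equivalent:
\begin{enumerate}
\item For every closed cone $D\subseteq Z$, every linear map $X\to Z$ that is nonnegative on $(C\omin D^\vee)\cap(X\otimes Z')$ has a linear extension mapping $C$ into $D$.
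\item Positive functionals on $X$ extend positively, and some linear map fixes $X\cap C$ pointwise and sends $C$ into the smallest face containing $X\cap C$.
\end{enumerate}
\end{corollary}
\begin{proof}
Combine Theorems~\ref{thm:main} and~\ref{thm:split} for the simplex stem.
\end{proof}

\begin{example}[Independence of the two conditions]
The subspace \eqref{eq:tangent} satisfies \ref{b}, by compression to the upper left entry, but not \ref{a}. Next let $X$ be the span of a face $C_0$ of a spanning cone $C$. Then \ref{b} says that a linear projection maps $C$ onto $C_0$, that is, $C_0$ is \emph{projectionally exposed}. Cones for which \ref{a} holds for all such $X$ are called \emph{nice}. Louren\c{c}o, Roshchina and Saunderson \cite{LRS} constructed a four-dimensional nice cone that is not amenable, and hence has a face that is not projectionally exposed. So extension of functionals does not imply vector-valued extension.
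\end{example}

\subsection{Conic group systems}

Let $G$ be any group. The levels of the conic $G$-stem \cite[Section 4.3]{DEN} are the representations $\rho$ of $G$ on a space $V_\rho$ that preserve a closed cone $C_\rho$. By \ref{F3}, the cp maps between intrinsic systems are the positive intertwiners.

\begin{theorem}[Exact extension theorem for conic $G$-systems]\label{thm:conegroup}
Let $X\subseteq V_\rho$ be a subspace, let $\hat X=\spn\rho(G)X$, and let $C_0$ be the smallest face of $C_\rho$ containing $\hat X\cap C_\rho$. Then $X$ has the extension property if and only if there are intertwiners $\pi,\kappa\colon V_\rho\to V_\rho$ with $\pi|_X=\id_X$ and $\kappa|_X=0$, such that for every $a\in C_\rho$ there is $b\in C_0$ with $0\le\pi a-b\le\kappa a$ in the order of $C_\rho$.
\end{theorem}
\begin{proof}
On the space of intertwiners $V_\rho\to V_\sigma$, restriction to $X$ and restriction to $\hat X$ have the same kernel. So the two images of the cone of positive intertwiners are closed at the same time. Now apply Corollary~\ref{cor:equiv} to the simplex stem and $\hat X$.
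\end{proof}

The criterion holds with $\pi=\id$ and $\kappa=0$ whenever $\hat X$ meets the relative interior of $C_\rho$. In particular, the sharpness assumption in \cite[Corollary 4.8]{DEN} is not needed.

\subsection{Operator group systems}

The levels of the operator $G$-stem \cite[Section 4.4]{DEN} are the unitary representations $\rho$ of $G$ on finite-dimensional Hilbert spaces $H_\rho$, and $\mc S(\rho)=\mathsf B(H_\rho)_{\rm her}$. Write $\succeq$ for the psd order, and $\Pi$ for the projection onto the fixed vectors of $\rho\otimes\tau$. Then
\[
\mc A_\rho(\tau)=\{a\mid\Pi a\Pi\succeq0\},\qquad
\CP(\mc A_\rho,\mc A_\sigma)=\Big\{\sum\nolimits_iT_i^*\cdot T_i\ \Big|\ T_i\colon H_\sigma\to H_\rho\text{ intertwiners}\Big\}.
\]

\begin{example}[Sharpness cannot be deleted]\label{ex:sign}
Let $G=\{\pm1\}$ act by multiplication on $H_\rho=\C^2$ and on $H_\sigma=\C$. Since $\rho$ has no nonzero fixed vector, $A(\rho)={\rm Her}_2$, and the subspace $X$ of \eqref{eq:tangent} meets its interior. The representation $\rho\otimes\sigma^*$ is trivial, so $\mc A_\rho(\sigma^*)$ is the psd cone. By \ref{F2}, the map $\Psi$ of \eqref{eq:tangent} is cp into $\mc A_\sigma$, and it does not extend. Thus Theorem~\ref{thm:old} fails without sharpness, and \cite[Corollary 4.10]{DEN}, which only assumes that $X$ meets the interior of $A(\rho)$, needs a different hypothesis.
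\end{example}

To state the exact hypothesis, let $X\subseteq\mathsf B(H_\rho)_{\rm her}$ be a subspace. Let $M$ be the complex span of all $\rho(g)x\rho(h)$ with $g,h\in G$ and $x\in X$, and let $\hat X$ be the Hermitian part of $M$. Choose a psd element $u\in\hat X$ of maximal rank, and let $p$ be the projection onto its range. Every psd element of $\hat X$ is supported in $pH_\rho$, since otherwise adding it to $u$ would increase the rank. Applied to $\rho(g)u\rho(g)^*$, this shows that $p$ commutes with $\rho$. Put $p^\perp=1-p$.

\begin{theorem}[Exact invariant Arveson theorem]\label{thm:opgroup}
The following are equivalent:
\begin{enumerate}
\item\label{o1} $X$ has the extension property.
\item\label{o2} $X$ has the extension property at $\rho$.
\item\label{o3} Every $x\in\hat X$ with $p^\perp xp^\perp\succeq0$ satisfies $x=pxp$.
\item\label{o4} $\hat X$ is regular in $\mc A_\rho$.
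\end{enumerate}
In particular, they hold if $X$ contains a positive definite operator, or if $\hat X$ is spanned by psd operators.
\end{theorem}
\begin{proof}
Every $\Phi$ in the span of $\CP(\mc A_\rho,\mc A_\sigma)$, extended complex linearly, satisfies $\Phi(\rho(g)x\rho(h))=\sigma(g)\Phi(x)\sigma(h)$. So it vanishes on $X$ if and only if it vanishes on $\hat X$. As in Theorem~\ref{thm:conegroup}, we may therefore assume $X=\hat X$. Then \ref{o4}$\Rightarrow$\ref{o1} is Theorem~\ref{thm:main}, and \ref{o1}$\Rightarrow$\ref{o2} is trivial. Define $\Delta(x)=x-pxp$ for $x\in M$.

Assume \ref{o2}, and let $a\in\mc A_\rho|_X(\tau)$. By the double commutant theorem, $\Pi$ is a linear combination of the operators $\rho(g)\otimes\tau(g)$. So $\Pi a\Pi$ is a psd element of $M\otimes\mathsf B(H_\tau)$. Its partial trace is a psd element of $X$, so $\Pi a\Pi$ is supported in the range of $p\otimes1$. Since $p\otimes1$ commutes with $\Pi$, we get $\Pi(\Delta a)\Pi=0$. Thus both $\Delta$ and $-\Delta$ belong to $\CP(\mc A_\rho|_X,\mc A_\rho)$, and they have cp extensions $\Phi_\pm$. From $\Phi_\pm(u)=0$ we see that the Kraus operators of $\Phi_\pm$ satisfy $T_i=p^\perp T_i$. For $x$ as in \ref{o3} this gives $\pm\Delta(x)=\Phi_\pm(p^\perp xp^\perp)\succeq0$, so $\Delta(x)=0$.

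Assume \ref{o3}. We first construct $\Phi_\pm\in\CP(\mc A_\rho,\mc A_\rho)$ extending $\pm\Delta$. If $p=1$, take $\Phi_\pm=0$. Otherwise let $H_0=p^\perp H_\rho$, with representation $\rho_0$, and let $M_0=p^\perp Mp^\perp\subseteq\mathsf B(H_0)$. By \ref{o3}, $M_0$ contains no nonzero psd operator. By separation there is a positive definite $R\in\mathsf B(H_0)$ with $\tr(yR)=0$ for all $y\in M_0$. After averaging over the compact group $\overline{\rho_0(G)}$, we may assume that $R$ commutes with $\rho_0$.

Let $(T_i)$ be a Hilbert--Schmidt orthonormal basis of the intertwiners $H_\rho\to H_0$. Then the operators $S_i=R^{1/2}T_i$ form another basis. For $z\in\mathsf B(H_\rho)$, the operator $r=\sum_iT_izT_i^*$ does not depend on the orthonormal basis. Hence it commutes with all unitaries in the commutant of $\rho_0$, and so lies in the span of $\rho_0(G)$. For $y\in M_0$ we thus have $yr\in M_0$ and
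\[
\tr\Big(z\sum\nolimits_iS_i^*yS_i\Big)=\tr(yR^{1/2}rR^{1/2})=\tr(yrR)=0 .
\]
So the map $\sum_iS_i^*\cdot S_i$ vanishes on $M_0$.

By \ref{o3}, applied to real and imaginary parts, $p^\perp xp^\perp=0$ implies $\Delta(x)=0$ for $x\in M$. Hence $\Delta(x)=\Lambda(p^\perp xp^\perp)$ for a linear map $\Lambda\colon M_0\to\mathsf B(H_\rho)$. We extend $\Lambda$ to $\mathsf B(H_0)$ by composing it with the Hilbert--Schmidt orthogonal projection onto $M_0$. Then $\Lambda$ preserves adjoints and is a $G\times G$-equivariant map $H_0\otimes\overline{H_0}\to H_\rho\otimes\overline{H_\rho}$. The maps $S_i^*\cdot S_j$ form a basis of the space of such equivariant maps, so $\Lambda=\sum_{i,j}\lambda_{ij}S_i^*\cdot S_j$ with a Hermitian matrix $(\lambda_{ij})$. For $t\ge\|(\lambda_{ij})\|$, the maps
\[
\Phi_\pm(x)=\sum_{i,j}(t\delta_{ij}\pm\lambda_{ij})\,S_i^*p^\perp xp^\perp S_j
\]
have psd coefficient matrices. So they belong to $\CP(\mc A_\rho,\mc A_\rho)$, and they extend $\pm\Delta$.

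Finally put $\pi(x)=pxp+\Phi_+(x)$ and $\kappa=\Phi_++\Phi_-$, so that $\pi|_X=\id_X$ and $\kappa|_X=0$. For $a\in\mc A_\rho(\tau)$, the element $b=(p\otimes1)a(p\otimes1)$ lies in $\mc A_\rho(\tau)$, and $su\otimes1-b$ is psd for large $s$. Hence $b\in\mc F_X(\tau)$. Since $\pi a-b=\Phi_+a$, we obtain \eqref{eq:regular} and thus \ref{o4}.
\end{proof}

\begin{remark}
For the trivial group, condition \ref{o3} is the Hermitian form of Pataki's criterion \cite{Pat17} for the extension of positive functionals. So for a subspace of a matrix algebra, Arveson's theorem holds as soon as it holds for functionals, and then admissible maps into any finite-dimensional target extend. For positively generated subspaces and matrix targets we recover the results of \cite{Jen,HJRW}.
\end{remark}

\subsection{Two-sided systems}

The levels of the two-sided operator stem \cite[Section 4.2]{DEN} are pairs $c=(H_1,H_2)$ of Hilbert spaces, which we take to be nonzero. Here $A(c)$ is the block-positive cone, $B(c)$ is the separable cone, and the cp maps between intrinsic systems are the sums of compressions by operators $T_1\otimes T_2$. Regular subspaces have the extension property by Theorem~\ref{thm:main}. There is also an exact test at a single level.

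\begin{proposition}[One level suffices]
For the two-sided operator stem, $X\subseteq\mc S(c)$ has the extension property if and only if it has the extension property at $c$.
\end{proposition}
\begin{proof}
Write $K_d=\CP(\mc A_c,\mc A_d)|_X$ and assume that $K_c$ is closed. If the two Hilbert spaces of $d$ are subspaces of those of $d'$, then $K_d$ is a linear section of $K_{d'}$. So $K_\one$ is closed, and it suffices to treat levels $d$ whose Hilbert spaces contain those of $c$.

Let $X_0=\spn(X\cap A(c))$. Since $K_\one$ is closed, it contains all functionals on $X$ that vanish on $X_0$. As $B(d)$ is spanning, every $K_d$ contains all maps vanishing on $X_0$. Hence $K_d$ is closed if and only if $K_d|_{X_0}$ is, and we may assume $X=X_0\neq\{0\}$.

Let $u$ be a relative interior point of $X\cap A(c)$. The trace is strictly positive on $A(c)\setminus\{0\}$, so $\ell(\Psi)=\tr\Psi(u)$ is strictly positive on $K_c\setminus\{0\}$. Thus $\Omega=\{\Psi\in K_c\mid\ell(\Psi)=1\}$ is compact. By polar decomposition of $T_1^*$ and $T_2^*$, the cone $K_d$ is generated by the maps $U\Psi(\cdot)U^*$, where $\Psi\in\Omega$ and $U$ is a tensor product of two isometries. These maps form a compact set on which $\ell=1$, so $K_d$ is closed.
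\end{proof}

\subsection{Polyhedral stems}

Mirkil \cite{Mir} proved that a closed cone is polyhedral if and only if all its linear images are closed. This identifies the stems for which Theorem~\ref{thm:old} needs no hypothesis at all.

\begin{proposition}[Unconditional extension]\label{prop:poly}
All subspaces of all intrinsic systems have the extension property if and only if all cones $A(c)$ are polyhedral.
\end{proposition}
\begin{proof}
If all $A(c)$ are polyhedral, then so is $\CP(\mc A_c,\mc A_d)=A(c\otimes d^*)^\vee$, and its linear images are closed. Conversely, the extension property at $\one^*$ for all $X\subseteq\mc S(c)$ says that all linear images of $A(c)^\vee$ are closed.
\end{proof}

This applies to the vector stem, the simplex stem and the one-dimensional topological field theories of \cite[Section 4.5]{DEN}. A variant of the latter shows that, for a general stem, the targets in Theorem~\ref{thm:main}\ref{m3} cannot be restricted to intrinsic systems.

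\begin{example}[Extension property without regularity]\label{ex:free}
Let $V=\R^2$ and $0\neq f\in V'$. Take as levels the finite words in $+$ and $-$, with concatenation as tensor product and sign change as duality, and put $\mc S(+)=V$ and $\mc S(-)=V'$. A linear map $\mc S(c)\to\mc S(d)$ is a functional on a tensor product of copies of $V$ and $V'$. We declare it a morphism if, up to a positive factor, it contracts each copy of $V'$ with its own copy of $V$ and applies $f$ to the remaining copies of $V$. These maps are closed under composition, tensor products and duals, since a closed loop only contributes a factor $2$. They include the symmetries, evaluations and coevaluations, so they define a compact closed stem.

Each morphism set consists of finitely many rays, so all $A(c)$ are polyhedral. By Proposition~\ref{prop:poly}, the subspace $X=\ker f$ of $\mc A_+$ has the extension property. However, $\CP(\mc A_+,\mc A_+)=\R_{\ge0}\,\id$ by \ref{F3}, so regularity would force $\pi=\id$ and $\kappa=0$. At the base level, \eqref{eq:regular} would then imply that $A(+)=\{f\ge0\}$ equals $\mc F_X(\one)=X$. So $X$ is not regular.
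\end{example}

\section{Conclusion and outlook}\label{sec:outlook}

Both hypotheses of the extension theorem for general conic systems have exact replacements. A subspace works for all finite-dimensional targets if and only if it is regular. A target works for all subspaces with an interior point if and only if its cones are subspaces along the lineality space of its base cone. For cones and for both kinds of group systems, we have also determined exactly when the theorem holds for all intrinsic targets.

Two questions remain. First, we have not determined for which stems the intrinsic targets already force regularity. Corollary~\ref{cor:tree} gives a large class and Example~\ref{ex:free} an exception, and we have not settled the two-sided stem. Second, in infinite dimensions our condition on the subspace is only sufficient. The necessity proof uses compactness in Lemma~\ref{lem:test} and the characteristic polynomial in Lemma~\ref{lem:iterate}, and both steps would need a substitute.

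\end{document}
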